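\documentclass[11pt]{amsproc}

\usepackage{enumerate}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{mathtools}

\newcommand{\card}[1]{\lvert#1\rvert}
\newcommand{\ints}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\M}{\mathbf{M}}
\newcommand{\calU}{\mathcal{U}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\GO}{GO}
\DeclareMathOperator{\GU}{GU}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\theoremstyle{definition}
\newtheorem{remark}{Remark}

\title[Power maps in metric ultraproducts]{Power maps and the isomorphism problem for metric ultraproducts of finite classical groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short and elementary proof of a theorem of J.~Schneider. A simple metric ultraproduct of classical groups of unbounded rank over $\F_q$ determines $q$ and the Lie type, except that the symplectic and orthogonal types are not separated, and it is not isomorphic to such an ultraproduct over fields of unbounded size. We read off $q$ and the type from the set of integers $m$ such that every torsion element whose order avoids a suitable finite set of primes is conjugate to its $m$th power.
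\end{abstract}

\maketitle

\section{Introduction}

Thom and Wilson showed that a simple metric ultraproduct of finite classical groups of unbounded rank determines the limit of the characteristics, and they left open whether it determines the Lie type \cite[Section~2]{TW}. For fields of bounded size, Schneider \cite[Theorem~1]{Sch} recovered the field size and, with one exception, the type. Both papers rest on the structure of centralizers of torsion elements. The purpose of this note is to prove Schneider's theorem without determining that structure. We begin by fixing notation.

\vspace{3mm}

Let $X\in\{\GL,\Sp,\GO,\GU\}$. The group $X_n(q)$ acts on $V=k^n$, where $k=\F_{q^2}$ if $X=\GU$ and $k=\F_q$ otherwise. For $X=\Sp$ resp.\ $\GU$ it is the isometry group of a non-degenerate alternating resp.\ Hermitian form $f$. For $X=\GO$ it is the isometry group of a quadratic form $Q$, of either sign, whose polar form $f(v,w)=Q(v+w)-Q(v)-Q(w)$ is non-degenerate (so $q$ is odd when $n$ is, as in \cite{Sch}).

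Let $\calU$ be an ultrafilter on a set $I$ and let $H_i=X_{n_i}(q_i)\leq\GL_{n_i}(k_i)$ ($i\in I$), where $n_i\to_\calU\infty$. The ring
$$
R\coloneqq\prod_{i\in I}\M_{n_i}(k_i)\Big/\Big\{(A_i)_{i\in I}\,\Big|\,\lim_\calU\rk(A_i)/n_i=0\Big\}
$$
is a non-zero algebra over the field $K\coloneqq\prod_\calU k_i$. The image $G$ of $\prod_{i\in I}H_i$ in $R^\times$ is the \emph{metric ultraproduct} of the $H_i$ for the norm $\rk(1-h)/n_i$. We denote it by $X_\calU$, and by $X_\calU(q)$ if all $q_i$ equal $q$, in which case $K=k$. Let $Z$ be the center of $G$, put $\overline{G}\coloneqq G/Z$, and write $g\mapsto\overline{g}$ for the quotient map. The groups $\overline{G}$ are the simple metric ultraproducts studied in \cite{Sch}.

\begin{theorem}[Schneider]\label{thm:main}
Let $X_1,X_2\in\{\GL,\Sp,\GO,\GU\}$ and $G_2=X_{2\,\calU_2}(q_2)$.
\begin{enumerate}[\upshape(i)]
\item If $G_1=X_{1\,\calU_1}(q_1)$ and $\overline{G}_1\cong\overline{G}_2$, then $q_1=q_2$, and either $X_1=X_2$ or $\{X_1,X_2\}=\{\Sp,\GO\}$.
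\item If the field sizes of $G_1=X_{1\,\calU_1}$ tend to infinity along $\calU_1$, then $\overline{G}_1\not\cong\overline{G}_2$.
\end{enumerate}
\end{theorem}

Here is the idea of the proof. For a group $L$, let $E(L)$ be the set of all $m\in\ints$ for which there is an integer $N\geq1$ such that every element of $L$ of finite order coprime to $N$ is conjugate to its $m$th power. We show that for $G=X_\calU(q)$ the set $E(\overline{G})$ equals
$$
\Gamma(X,q)\coloneqq
\begin{cases}
\{q^j\mid j\geq0\} & \text{if }X=\GL,\\
\{(-q)^j\mid j\geq0\} & \text{if }X=\GU,\\
\{\pm q^j\mid j\geq0\} & \text{if }X=\Sp\text{ or }\GO.
\end{cases}
$$
This gives (i) at once. One inclusion is inherited from the finite groups, and the other follows by looking at the eigenvalues of a single matrix. For (ii), we exhibit one finite centralizer in $\overline{G}_2$ which contains a dihedral group, and use a Cayley transform to see that such a centralizer in $\overline{G}_1$ is infinite.

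By comparison, the proof in \cite{Sch} computes the centralizers and double centralizers of all semisimple torsion elements from a classification of isometries. It then compares the exponents of the double centralizers, using a finiteness theorem for the equation $q_1^a-q_2^b=2$ and separate arguments for the pairs of types. None of these steps is needed here. We use only basic algebra and the existence of standard bases for forms over finite fields. The idea that finiteness of centralizers detects bounded field size is taken from \cite{Sch}; other sources are credited where they are used.

\section{Powers of semisimple elements in $X_n(q)$}

This section contains two facts about a finite group $H=X_n(q)$. If $u\in H$ has order coprime to $q$, then $u$ is semisimple, so
\begin{equation}\label{eq:split}
V=\ker(u-1)\oplus\im(u-1).
\end{equation}
When $X\neq\GL$ this sum is orthogonal, because $f(v,uw-w)=f(u^{-1}v-v,w)$.

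The first fact lets us lift torsion elements from $G$ to the groups $H_i$. For $X=\GL$ compare \cite[Proposition~2.4]{TW}.

\begin{lemma}\label{lem:lift}
Let $g\in H$ and let $r\geq1$ be coprime to $q$. Then there is $g'\in H$ with $g'^r=1$ and $\rk(g-g')\leq\rk(g^r-1)$.
\end{lemma}

\begin{proof}
Let $p$ be the characteristic of $k$. Choose $e\equiv1\pmod r$ divisible by the $p$-part of $\card{H}$, so that $g^e$ has order coprime to $q$. Apply \eqref{eq:split} to $u=g^{er}$, and let $g'$ act as $g^e$ on the first summand and trivially on the second. Then $g'\in H$, $g'^r=1$, and $g'$ agrees with $g$ on $\ker(g^r-1)$.
\end{proof}

The second fact is classical: it follows from Wall's description of the conjugacy classes of $H$ \cite{Wall}. We include a direct proof, based on the standard reduction to an equation $y^\ast y=s$.

\begin{lemma}\label{lem:power}
If $g\in H$ has order coprime to $2q$ and $m\in\Gamma(X,q)$, then $g$ and $g^m$ are conjugate in $H$.
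\end{lemma}

\begin{proof}
The multiset of eigenvalues of $g$ is invariant under $\lambda\mapsto\lambda^{\card{k}}$. If $g$ preserves a bilinear resp.\ Hermitian form, it is also invariant under $\lambda\mapsto\lambda^{-1}$ resp.\ $\lambda\mapsto\lambda^{-q}$. So it is invariant under $\lambda\mapsto\lambda^m$. As $g$ is semisimple, $g^m=xgx^{-1}$ for some $x\in\GL(V)$. This settles the case $X=\GL$.

Let $X\neq\GL$, and let $\ast$ denote the adjoint with respect to $f$. By \eqref{eq:split} we may assume from the start that $g-1$ is invertible. Since $g$ has odd order, $g-g^\ast=g^{-1}(g^2-1)$ is then invertible too. As $g$ and $xgx^{-1}$ are isometries, the self-adjoint element $s\coloneqq x^\ast x$ commutes with $g$. Thus $B\coloneqq k[g,s]$ is a finite commutative ring stable under $\ast$. We claim that $s=y^\ast y$ for some $y\in B^\times$.

Let $J$ be the nilradical of $B$. Then $B/J$ is a product of finite fields, which are permuted by $\ast$. On a pair of interchanged fields, $s$ has the form $(s_1,s_1^\ast)$, and $y=(s_1,1)$ is a solution. On a stable field, $\ast$ is non-trivial because $g-g^\ast$ is a unit, and there is a solution because the norm onto the fixed field is surjective. Hence $s=y_0^\ast y_0(1+\nu)$ for some $y_0\in B^\times$ and some $\nu$ in $J_0\coloneqq\{\mu\in J\mid\mu^\ast=\mu\}$. Put $\theta\coloneqq g(g-g^\ast)^{-1}$, so that $\theta+\theta^\ast=1$. The map
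$$
\varphi\colon J_0\to J_0;\quad\mu\mapsto(1+\theta\mu)^\ast(1+\theta\mu)-1=\mu+\theta^\ast\theta\mu^2
$$
is injective, since $\varphi(\mu)-\varphi(\mu')$ is $\mu-\mu'$ times a unit. As $J_0$ is finite, $\nu=\varphi(\mu)$ for some $\mu$, and $y\coloneqq y_0(1+\theta\mu)$ proves the claim.

Now $h\coloneqq xy^{-1}$ satisfies $h^\ast h=1$ and $hgh^{-1}=g^m$. If $X=\GO$, we must also check that $h$ preserves $Q$. Every $u\in H$ satisfies $Q(v-uv)=f(v,v-uv)$. Taking $u=g^m$ and then $u=g$ gives
$$
Q(h(v-gv))=Q(hv-g^mhv)=f(hv,h(v-gv))=f(v,v-gv)=Q(v-gv),
$$
and $1-g$ is surjective.
\end{proof}

\section{Block matrices in $X_\calU(q)$}\label{sec:block}

Let $G=X_\calU(q)$ and fix $d\geq1$. In this section we embed $\GL_d(k)$ into $G$. For $x\in\GL_d(k)$ define $\hat{x}\in\GL_e(k)$ as follows. If $X=\GL$, put $e\coloneqq d$ and $\hat{x}\coloneqq x$. Otherwise put $e\coloneqq2d$ and $\hat{x}\coloneqq x\oplus x^\vee$, where $x^\vee$ is the inverse transpose of $x$, with its entries raised to the $q$th power if $X=\GU$.

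There are decompositions $k^{n_i}=(k^e\otimes k^{c_i})\oplus D_i$ with $\dim D_i\leq e$ such that
\begin{equation}\label{eq:block}
(\hat{x}\otimes\pi)\oplus1\in H_i\quad\text{for all }x\in\GL_d(k)\text{ and all permutation matrices }\pi.
\end{equation}
This is clear for $X=\GL$. In the other cases, $k^{n_i}$ is an orthogonal sum of hyperbolic planes and a space of dimension at most two \cite[Propositions~2.3.2, 2.4.1, and~2.5.3]{KL}. Take $dc_i$ of these planes, with $c_i$ maximal, and let $D_i$ be their orthogonal complement. In a hyperbolic basis, $A\oplus A^\vee\oplus1$ is an isometry for every $A\in\GL_{dc_i}(k)$. Since $(x\otimes\pi)^\vee=x^\vee\otimes\pi$, we get \eqref{eq:block}.

The rows and columns belonging to $D_i$ do not affect the class of a sequence in $R$, so we omit them from now on. Sending $A$ to the class of $(A\otimes1)_{i\in I}$ defines a unital homomorphism of $k$-algebras
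$$
\iota\colon\M_e(k)\to R,
$$
which is injective as $\M_e(k)$ is simple. By \eqref{eq:block}, $x\mapsto\iota(\hat{x})$ embeds $\GL_d(k)$ into $G$.

\section{Finite centralizers in $\overline{G}$}

In this section we separate bounded from unbounded field sizes. By a \emph{centralizer} we mean the centralizer of an arbitrary subset. We write $x^y=y^{-1}xy$ and $[x,y]=x^{-1}x^y$. A commutator in $G$ depends only on the images of its entries in $\overline{G}$. Hence, for $h,x,y\in G$,
\begin{equation}\label{eq:comm}
\text{if }\overline{h}\text{ commutes with }\overline{x}\text{ and }\overline{y},\text{ then }h\text{ commutes with }[x,y].
\end{equation}

\subsection{The case $q_i=q$}

We first show that a matrix which almost commutes with all permutations of order two is almost scalar.

\begin{lemma}\label{lem:scalar}
Let $A\in\M_n(k)$ and suppose that $\rk(A\pi-\pi A)\leq\rho$ for all permutation matrices $\pi$ with $\pi^2=1$. Then $\rk(A-\lambda)\leq6\rho+1$ for some $\lambda\in k$.
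\end{lemma}

\begin{proof}
Let $v_1,\ldots,v_n$ be the standard basis. Choose a maximal family $w_1,\ldots,w_s$ of disjointly supported vectors of the form $v_a-v_b$ such that $w_1,Aw_1,\ldots,w_s,Aw_s$ are linearly independent. Let $W$ be the span of these $2s$ vectors, and let $\pi$ be the product of the $s$ corresponding transpositions $(a\,b)$. The image of $1-\pi$ is $W_0\coloneqq\langle w_1,\ldots,w_s\rangle$. So, modulo $W_0$, the image of $A(1-\pi)-(1-\pi)A$ is $W/W_0$. This shows that $s\leq\rho$.

Among the $n-2s$ basis vectors fixed by $\pi$, choose at least $n-4s$ which are independent modulo $W$. For any two of them, maximality gives a scalar $\lambda_{ab}$ with
$$
A(v_a-v_b)\equiv\lambda_{ab}(v_a-v_b)\pmod W.
$$
Adding these congruences around a triangle $a,b,c$ yields $\lambda_{ab}=\lambda_{bc}=\lambda_{ca}$, so all $\lambda_{ab}$ have a common value $\lambda$. Hence $A-\lambda$ maps a subspace of codimension at most $4s+1$ into $W$, and $\rk(A-\lambda)\leq6s+1$.
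\end{proof}

\begin{lemma}\label{lem:finite}
Let $G=X_\calU(q)$. Then $Z$ is finite, and for each odd prime $r$ some finite centralizer in $\overline{G}$ contains a dihedral group of order $2r$.
\end{lemma}

\begin{proof}
Use Section~\ref{sec:block} with $d=r$. Let $S\subseteq G$ consist of the classes of all sequences $(1\otimes\pi_i)_{i\in I}$, where the $\pi_i$ are permutation matrices with $\pi_i^2=1$. Dropping one transposition from $\pi_i$ does not change the class, and $(1\,2)(3\,4)=[(1\,2),(1\,3)(2\,4)]$. Grouping the transpositions in pairs, we see that each element of $S$ is a commutator of two elements of $S$.

Suppose that $h\in G$ and $\overline{h}$ centralizes $\overline{S}$. By \eqref{eq:comm}, $h$ centralizes $S$. Represent $h$ by $e\times e$ block matrices $h_i$ with blocks in $\M_{c_i}(k)$, and let $A_i$ be the block in some fixed position. Choose $\pi_i$ as above so that $\rho_i\coloneqq\rk(A_i\pi_i-\pi_iA_i)$ is maximal. Since $A_i\pi_i-\pi_iA_i$ is a block of $h_i(1\otimes\pi_i)-(1\otimes\pi_i)h_i$, we have $\rho_i/n_i\to_\calU0$. Lemma~\ref{lem:scalar} gives $\lambda_i\in k$ with $\rk(A_i-\lambda_i)/n_i\to_\calU0$, and $\lambda_i$ is constant on a set in $\calU$ because $k$ is finite. This applies to every block, so $h$ lies in the finite set $\iota(\M_e(k))$.

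Therefore both $Z$ and the centralizer $C$ of $\overline{S}$ are finite. The copy of $\GL_r(k)$ in $G$ centralizes $S$ and contains a dihedral group of order $2r$. The latter has trivial center, so it embeds into $C$.
\end{proof}

\subsection{The case $q_i\to_\calU\infty$}

Here the Cayley transform produces infinitely many elements of a centralizer from a single one.

\begin{lemma}\label{lem:infinite}
Suppose that $q_i\to_\calU\infty$, and let $r$ be an odd prime dividing no $q_i$. Then every centralizer $C$ in $\overline{G}$ which contains a dihedral group of order $2r$ is infinite.
\end{lemma}

\begin{proof}
Let $C$ be the centralizer of $\overline{S}$, where $S\subseteq G$. Choose $x,y\in G$ with $\overline{x},\overline{y}\in C$ such that $\overline{x}$ has order $r$ and $x^y=zx^{-1}$ for some $z\in Z$. By \eqref{eq:comm}, the element $g\coloneqq[x,y]=zx^{-2}$ centralizes $S$. Since $x$ commutes with $x^y$ and $x^r\in Z$, we have $g^r=x^{-r}(x^r)^y=1$. Moreover, $g\neq1$ and $g^y=z^{-1}x^2=g^{-1}$. By Lemma~\ref{lem:lift}, we can represent $g$ by elements $g_i\in H_i$ with $g_i^r=1$.

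The field $\prod_\calU\F_{q_i}\subseteq K$ contains infinitely many $t$ with $t^r\neq1$. For each of them put
$$
u_t\coloneqq(g-t)(1-tg)^{-1}=(1-t^r)^{-1}(g-t)\sum_{j=0}^{r-1}t^jg^j\in K[g]\subseteq R.
$$
We check that $u_t\in G$. Represent $t$ by $t_i\in\F_{q_i}$ with $t_i^r\neq1$. Then $g_i-t_i$ and $1-t_ig_i$ are invertible. If $H_i$ preserves $f$ resp.\ $Q$, then both of these maps pull it back to the same form, namely
$$
(1+t_i^2)f(v,w)-t_if(g_iv,w)-t_if(v,g_iw)\quad\text{resp.}\quad(1+t_i^2)Q(v)-t_if(g_iv,v).
$$
So their quotient lies in $H_i$. As $u_t\in K[g]$ centralizes $S$, we obtain $\overline{u}_t\in C$.

From $g^y=g^{-1}$ we get $u_t^y=u_t^{-1}$, so $\overline{u}_t$ determines $[u_t,y]=u_t^{-2}$. It remains to see that $u_t^2$ takes infinitely many values. The minimal polynomial of $g$ over $K$ divides the separable polynomial $T^r-1$ and is not $T-1$. So it has a root $\zeta$ of order $r$ in an extension of $K$. The $K$-algebra homomorphism $K[g]\to K(\zeta)$ with $g\mapsto\zeta$ sends $u_t$ to $(\zeta-t)/(1-t\zeta)$. This is an injective function of $t$ because $\zeta^2\neq1$, so its square takes each value at most twice.
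\end{proof}

\section{Recovering the field size and the type}

\subsection{Computation of $E(\overline{G})$}

We can now evaluate the invariant from the introduction.

\begin{lemma}\label{lem:E}
If $G=X_\calU(q)$, then $E(\overline{G})=\Gamma(X,q)$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:finite}, $Z$ is finite. If $r$ is coprime to $\card{Z}$, then $z\mapsto z^r$ is a bijection of $Z$. So each element of $\overline{G}$ of order dividing $r$ has a unique lift $g\in G$ with $g^r=1$.

\vspace{3mm}

\emph{The inclusion $\supseteq$.} Let $m\in\Gamma(X,q)$, and consider an element of $\overline{G}$ of order $r$ coprime to $2q\card{Z}$. Lift it to $g\in G$ with $g^r=1$. By Lemma~\ref{lem:lift}, $g$ is represented by elements $g_i\in H_i$ with $g_i^r=1$. By Lemma~\ref{lem:power}, each $g_i$ is conjugate to $g_i^m$ in $H_i$. Hence $\overline{g}$ is conjugate to $\overline{g}^m$.

\vspace{3mm}

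\emph{The inclusion $\subseteq$.} Let $m\in E(\overline{G})$, with $N$ as in the definition. Put $a\coloneqq-q$ if $X=\GU$, and $a\coloneqq q$ otherwise. Choose a prime $\ell>Nq\card{Z}$ so large that
$$
r\coloneqq\frac{a^\ell-1}{a-1}>(\card{m}+1)q^{\ell/2}.
$$
Modulo a prime divisor of $r$, either $a$ has order $\ell$, or $a\equiv1$ and $r\equiv\ell$. In both cases that prime is at least $\ell$. So $r$ is coprime to $Nq\card{Z}$.

Let $\zeta$ be a primitive $r$th root of unity over $k$, and let $x\in\GL_d(k)$ be the companion matrix of its minimal polynomial. The eigenvalues of $x$ are the $\zeta^{\card{k}^j}$ ($j\geq0$). Those of $x^\vee$ are their inverses, or their $(-q)$th powers if $X=\GU$. So every eigenvalue of $\hat{x}$ has the form $\zeta^\gamma$ with $\gamma\in\Gamma(X,q)$.

The element $g\coloneqq\iota(\hat{x})\in G$ satisfies $g^r=1$. Thus $\overline{g}$ is conjugate to $\overline{g}^m$, and by uniqueness of lifts $g$ is conjugate to $g^m$. As $\iota$ is an embedding of $k$-algebras, $\hat{x}$ and $\hat{x}^m$ have the same minimal polynomial. In particular, $\zeta^m$ is an eigenvalue of $\hat{x}$, whence
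$$
m\equiv\varepsilon a^j\pmod r
$$
for some $j\in\ints$ and $\varepsilon=\pm1$, with $\varepsilon=1$ if $X=\GL$ or $\GU$. Since $a^\ell\equiv1\pmod r$, we may take $\card{j}<\ell/2$. If $j<0$, then $ma^{-j}-\varepsilon$ is a multiple of $r$ of absolute value less than $r$. So it is zero, which is impossible modulo $q$. Hence $j\geq0$, and the same bound gives $m-\varepsilon a^j=0$. Thus $m\in\Gamma(X,q)$.
\end{proof}

\begin{remark}
The last step is an easy relative of Schinzel's theorem that an integer which is a power of $a$ modulo almost all primes is a power of $a$ \cite{Schinzel}. It is elementary here because $r$ need not be prime.
\end{remark}

\subsection{Proof of Theorem~\ref{thm:main}}

(i): By Lemma~\ref{lem:E}, $\Gamma(X_1,q_1)=\Gamma(X_2,q_2)$. The smallest absolute value greater than one which occurs in $\Gamma(X,q)$ is $q$, so $q_1=q_2$. The set $\Gamma(X,q)\cap\{q,-q\}$ is $\{q\}$ for $X=\GL$, $\{-q\}$ for $X=\GU$, and $\{q,-q\}$ for $X=\Sp$ or $\GO$. This gives the assertion on the types.

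(ii): No prime power is divisible by both $3$ and $5$. So there is $r\in\{3,5\}$ which is coprime to the field sizes of $G_1$ on a set in $\calU_1$. Restricting to this set does not change $G_1$. By Lemma~\ref{lem:finite}, $\overline{G}_2$ has a finite centralizer containing a dihedral group of order $2r$. By Lemma~\ref{lem:infinite}, $\overline{G}_1$ has none. \qed

\begin{remark}
Since $\Gamma(\Sp,q)=\Gamma(\GO,q)$, our invariant leaves the same exceptional pair as the one in \cite{Sch}. We do not decide whether these two types can give isomorphic groups for odd $q$.
\end{remark}

\end{document}
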